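\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\def\RR{\mathbb R}
\def\EE{\mathbb E}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Diag}{Diag}

\begin{document}

\title{Polarization problem on a sphere for a cross-polytope\\ and for orthogonal simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The regular simplex is known to solve the maximal polarization problem for $d+1$ points on $S^{d-1}$. We extend this to $d+k$ points, where $k$ is any divisor of $d$. For $k=d$, we prove that the regular cross-polytope is the unique optimal configuration for every Riesz $s$-kernel with $s\geq2$ in every dimension. If $d\geq49$, this holds for all $s>-2$ and for the logarithmic kernel. For the other divisors, $k$ pairwise orthogonal regular simplices are uniquely optimal when $s\geq6d/\sqrt k$. The proofs apply to a class of potentials that includes a range of Gaussians. We also show that the cross-polytope, unlike the simplex, fails to be optimal for some completely monotone potential in each dimension $d\geq3$. Along the way, we solve the optimal covering problem for $d+k$ points whenever $k$ divides $d$.
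\end{abstract}

\noindent Keywords: maximal polarization, Chebyshev constant, Riesz potential, sphere, cross-polytope, simplex, optimal covering

\section{Introduction}

The maximal polarization problem asks where to put $N$ equal sources on a sphere so that their joint potential is as large as possible at its weakest point. Exact answers are rare, since that point moves with the sources.

Let $S^{d-1}$ be the unit sphere in $\RR^d$, $d\geq2$. A configuration $\omega_N=\{v_1,\ldots,v_N\}\subset S^{d-1}$ may contain repeated points. Given a function $f$ continuous on $(0,4]$, with $f(0):=\lim_{t\to0^+}f(t)\in(-\infty,\infty]$, put
$$
P_f(\omega_N):=\min_{x\in S^{d-1}}\sum_{i=1}^Nf\left(|x-v_i|^2\right).
$$

\begin{problem}\label{P}
{\rm Determine the largest value of $P_f(\omega_N)$ over all $N$-point configurations on $S^{d-1}$, and describe the optimal configurations, that is, those attaining it.}
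\end{problem}

The principal examples are the Riesz $s$-kernels, given by $f_s(t)={\rm sgn}(s)\,t^{-s/2}$ for $s\neq0$, the logarithmic kernel, given by $f_{\log}(t)=-\frac12\ln t$, and the Gaussian kernels, given by $f(t)=e^{-\lambda t}$ with $\lambda>0$.

On the circle, equally spaced points are optimal for all $s>0$; see Ambrus, Ball, and Erd\'elyi \cite{ABE} for $s=2$ and Hardin, Kendall, and Saff \cite{HKS} in general. For $d\geq3$, the case $N\leq d$ is elementary \cite[Section 14.2]{BHS}. Su \cite{Su} treated four points on $S^2$. Borodachov \cite{B1} then settled $N=d+1$ in all dimensions: the regular simplex is optimal whenever $f$ is non-increasing and convex and $f'$ is concave or convex.

For $N=2d$, the natural candidate is the regular cross-polytope $\{\pm e_1,\ldots,\pm e_d\}$, where $e_1,\ldots,e_d$ is an orthonormal basis. So far it has been compared only with restricted families. Boyvalenkov, Dragnev, Hardin, Saff, and Stoyanova \cite{BDHSS} proved that it is optimal among configurations contained in a slab $|x\cdot y|\leq1/\sqrt d$, $|y|=1$. They also proved this among spherical $2$-designs, provided that the cross-polytope is an optimal covering, a fact since established by Ivanov \cite{Iv}. Borodachov \cite{B2} proved optimality among antipodal configurations. The unrestricted question is listed as open in \cite{BBDHSS}. To our knowledge, Problem \ref{P} has not been solved for any Riesz kernel with $s>-2$ when $d\geq3$ and $N\geq d+2$.

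Throughout the paper,
$$
N=d+k,\qquad 1\leq k\leq d,\qquad n:=\frac dk,\qquad A:=\frac d{\sqrt k}=\sqrt{dn}.
$$
When $n$ is an integer, split $\RR^d$ into $k$ orthogonal subspaces of dimension $n$ and inscribe a regular $n$-simplex in the unit sphere of each. We write $\omega^\ast_{d,k}$ for any configuration formed by the resulting $d+k$ vertices. Thus $\omega^\ast_{d,1}$ is the regular simplex and $\omega^\ast_{d,d}$ is the regular cross-polytope.

We extend the optimality theorem of \cite{B1} from $k=1$ to every divisor $k$ of $d$, with no restriction on the competing configurations. This includes $N=2d$ in all dimensions and $N=d+2$ in even dimensions. Our class of potentials is smaller than the one in \cite{B1}, and Proposition \ref{counter} shows that some reduction is unavoidable.

\section{Main results}

Let $\mathcal F$ be the class of non-constant functions $f$ that are completely monotone on $(0,\infty)$, meaning $(-1)^jf^{(j)}\geq0$ for all $j\geq0$, and for which $(f'')^{-1/3}$ is convex on $(0,\infty)$. It contains $f_s$ for $s\geq2$ and all Gaussians. Put
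$$
U_f(d,k):=d\cdot f\left(2-\frac{2\sqrt k}d\right)+k\cdot f\left(2+\frac2{\sqrt k}\right).
$$
For $k=1$, this is the optimal value found in \cite[Theorem 2.1]{B1}. We begin with the cross-polytope.

\begin{theorem}\label{cross}
Let $d\geq2$, and let $f\in\mathcal F$ satisfy
\begin{equation}\label{third}
-f'''(t_0)\geq\frac9{2\sqrt d}\,f''(t_0),\qquad\text{where } t_0=2-\frac2{\sqrt d}.
\end{equation}
Then every $2d$-point configuration on $S^{d-1}$ satisfies
$$
P_f(\omega_{2d})\leq d\cdot f\left(2-\frac2{\sqrt d}\right)+d\cdot f\left(2+\frac2{\sqrt d}\right),
$$
with equality exactly for the regular cross-polytopes. In particular, this holds for every Riesz $s$-kernel with $s\geq2$ and every Gaussian kernel with $\lambda\geq9/(2\sqrt d)$.
\end{theorem}

For $f_s$ with $s\geq2$, condition \eqref{third} follows from $-f_s'''(t_0)/f_s''(t_0)\geq3/t_0$ and $d-3\sqrt d+3>0$. In high dimensions, we also reach the exponents below $2$.

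\begin{theorem}\label{high}
If $d\geq49$, the conclusion of Theorem \ref{cross} holds for $f_{\log}$ and for every $f_s$ with $s>-2$, $s\neq0$.
\end{theorem}

The next theorem covers the divisors between $1$ and $d$.

\begin{theorem}\label{simplices}
Let $d=kn$ with integers $k,n\geq2$, and let $f\in\mathcal F$ satisfy $-f'(2)\geq\frac{3d}{2\sqrt k}f(2)$. Then every $(d+k)$-point configuration on $S^{d-1}$ satisfies
$$
P_f(\omega_{d+k})\leq U_f(d,k),
$$
with equality exactly for the configurations $\omega^\ast_{d,k}$. In particular, this holds for every Riesz $s$-kernel with $s\geq6d/\sqrt k$ and every Gaussian kernel with $\lambda\geq3d/(2\sqrt k)$.
\end{theorem}

We do not settle the case $N=2d$ for $-2<s<2$ (or the logarithmic kernel) when $3\leq d\leq48$. Smaller exponents in Theorem \ref{simplices}, and values of $k$ not dividing $d$, are also left open.

By \cite{B1}, the simplex is optimal for all completely monotone potentials. This is false for the cross-polytope, and the convexity of $(f'')^{-1/3}$ cannot be omitted from Theorem \ref{cross}.

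\begin{proposition}\label{counter}
For every $d\geq3$, there is a positive linear combination $f$ of two Gaussians, satisfying \eqref{third}, for which the regular cross-polytope is not optimal.
\end{proposition}

The example is given in the Appendix. The equality statements above require the minimum of the potential of $\omega^\ast_{d,k}$. For $k=d$, this minimum is known; see \cite{B2} and the references there.

\begin{proposition}\label{minimum}
Under the assumptions of Theorem \ref{cross} or \ref{high} (with $k=d$), or of Theorem \ref{simplices}, we have $P_f(\omega^\ast_{d,k})=U_f(d,k)$.
\end{proposition}

\section{The optimal covering property of orthogonal simplices}\label{seccov}

This section constructs random points of a polytope with a prescribed mean and covariance. The construction underlies all three theorems, and its first consequence concerns the covering radius
$$
\eta(\omega_N):=\max_{x\in S^{d-1}}\min_i|x-v_i|.
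$$

\begin{theorem}\label{cover}
Let $1\leq k\leq d$. Every $(d+k)$-point configuration on $S^{d-1}$ satisfies
$$
\eta(\omega_{d+k})\geq\sqrt{2-2\sqrt k/d}.
$$
Equality holds if and only if $k$ divides $d$ and the configuration is $\omega^\ast_{d,k}$.
\end{theorem}

Associate with $\omega_N$ the polyhedron
$$
K:=\{x\in\RR^d: v_i\cdot x\leq1,\ 1\leq i\leq N\}.
$$
If $K$ is unbounded, then $\omega_N$ lies in a closed hemisphere and $\eta(\omega_N)\geq\sqrt2$. Otherwise $\eta(\omega_N)^2=2-2/\max_K|x|$. So the inequality in Theorem \ref{cover} says that $\max_K|x|^2\geq d^2/k$.

The case $k=1$ is classical (see \cite[Section 3]{B1}), and the optimal covering for $k=2$ is due to B\"or\"oczky and Wintsche \cite{BW}. The case $k=d$ is due to Fejes T\'oth \cite{FT} for $d=3$, to Dalla, Larman, Mani-Levitska, and Zong \cite{DLMZ} for $d=4$, and to Ivanov \cite{Iv} in general. Ivanov averages over the vertices of $K$ with Gaussian weights and obtains $\max_K|x|^2\geq d+\frac\pi4(d-k)$. For comparison, $d^2/k\geq d+(d-k)$. To our knowledge, Theorem \ref{cover} is new for $2<k<d$.

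Assume for the rest of the section that $K$ is bounded. Let $V$ be the $N\times d$ matrix with rows $v_i^T$. Then $V$ is injective, and its range $L$ contains no coordinate vector of $\RR^N$. We write $\preceq$ for the usual order on symmetric matrices. Call a pair $(x,\Sigma)$, with $x\in K$ and $\Sigma\succeq0$, \emph{admissible} if
\begin{equation}\label{adm}
S:=V\Sigma V^T\preceq\Diag(c_1,\ldots,c_N),\qquad\text{where } a_i:=1-v_i\cdot x,\quad c_i:=a_i^2+S_{ii}.
\end{equation}
The following lemma is a one-sided relative of a theorem of Ball and Prodromou \cite{BP}, who found measures with large second moments on central sections of a cube.

\begin{lemma}\label{moment}
The admissible pairs form a compact set. For every admissible pair $(x,\Sigma)$, there is a random vector taking finitely many values, all in $K$, with mean $x$ and covariance matrix $\Sigma$.
\end{lemma}

\begin{proof}
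We describe pairs by the variables $(a,S)$. Here $a$ ranges over the polytope $\Pi$ of non-negative vectors in $(1,\ldots,1)+L$, and $S\succeq0$ has range in $L$.

The positive semidefinite matrix $\Diag(c)-S$ has diagonal entries $a_i^2$. Hence $|S_{ij}|\leq a_ia_j$ for $i\neq j$. If the admissible matrices $S$ were unbounded, a limit of $S/\|S\|$ would be a non-zero diagonal matrix with range in $L$, which is impossible. This proves compactness. Similarly, if $a_i=0$, the $i$-th column of $S$ is a multiple of a coordinate vector, so it vanishes.

We must show that $(a,aa^T+S)$ lies in the convex hull of the compact set $\{(u,uu^T):u\in\Pi\}$. By separation, it suffices to prove
\begin{equation}\label{sep}
p(a)+\tr QS\leq\max_\Pi p
\end{equation}
for every polynomial $p(u)=u^TQu+l\cdot u$ with $Q$ symmetric. Fix $\alpha>0$, and let $(a,S)$ maximize
$$
\Theta:=p(a)+\tr QS+\alpha|a|^2
$$
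over the admissible pairs. We will show that $\tr QS\leq0$ for this pair. Then \eqref{sep} follows for all pairs by letting $\alpha\to0$.

Discard the coordinates with $a_i=0$; they stay zero in the variation below. Divide each remaining coordinate by the constant $\sqrt{c_i}$. Condition \eqref{adm} keeps its form, and the last term of $\Theta$ remains a positive definite form. Keeping the same letters, we now have
$$
0\preceq S\preceq I,\qquad S_{ii}=1-a_i^2<1.
$$
The matrix $T:=I-(S_{ij}^2)_{i,j}$ is invertible, because $\sum_jS_{ij}^2\leq S_{ii}<1$. Hence there is a diagonal matrix $R$ with the same diagonal as
$$
Z:=S(Q+R)S.
$$
Let $\lambda$ be the largest eigenvalue of $W:=S^{1/2}(Q+R)S^{1/2}$. Then $Z\preceq\lambda S$.

If $\lambda\leq0$, then $R_{ii}\leq0$ and $\tr W\leq\tr WS=\tr Z=\tr R$. Therefore
$$
\tr QS=\tr W-\tr RS\leq\sum_iR_{ii}(1-S_{ii})\leq0,
$$
as required. It remains to exclude $\lambda>0$.

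In that case, let $w$ be a unit eigenvector of $W$ for $\lambda$, and put $t=S^{1/2}w$. Then $0<|t|\leq1$ and $t^T(Q+R)t=\lambda$. For a small diagonal matrix $Y=\Diag(y)$, define
$$
S_y:=S^{1/2}\big(I-S^{1/2}YS^{1/2}\big)^{-1}S^{1/2}=S+SYS+SYSYS+O(|y|^3)
$$
and $G_y:=(I-Y)^{-1}-S_y$. For positive definite $C$ and $D$, the inequalities $S^{1/2}C^{-1}S^{1/2}\preceq D^{-1}$ and $S^{1/2}DS^{1/2}\preceq C$ are equivalent, since both say $\|D^{1/2}S^{1/2}C^{-1/2}\|\leq1$. Taking $D=I-Y$ and $C=I-S^{1/2}YS^{1/2}$, we see that $S\preceq I$ implies $G_y\succeq0$.

The map sending $y$ to the diagonal of $G_y$ has value $(a_i^2)_i$ and derivative $T$ at $y=0$. By the inverse function theorem, there is a smooth curve $y(\tau)=\tau z+O(\tau^2)$ with
$$
(G_{y(\tau)})_{ii}=(a_i+\tau t_i)^2,\qquad (Tz)_i=2a_it_i.
$$
The vector $t$ and the range of $S_y$ lie in the range of $S$. Thus $(a+\tau t,S_{y(\tau)})$ is admissible for small $\tau$ of either sign. Since $R$ and $Z$ have the same diagonal, along this curve
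\begin{align*}
\tr QS_y&=\tr (Q+R)S_y-\tr R(I-Y)^{-1}+\tr RG_y\\
&={\rm const}-\tr ZY(I-S)Y+(a+\tau t)^TR(a+\tau t)+O(\tau^3).
\end{align*}
Put $Y_0=\Diag(z)$. The coefficient of $\tau^2$ in $\Theta$ is therefore strictly larger than
$$
\lambda-\tr ZY_0(I-S)Y_0\geq\lambda\big(1-\tr SY_0(I-S)Y_0\big).
$$
The right-hand side is non-negative, because
$$
\tr SY_0(I-S)Y_0=z^TTz-\sum_ia_i^2z_i^2=\sum_i\big(2a_iz_it_i-a_i^2z_i^2\big)\leq|t|^2\leq1.
$$
This contradicts the maximality of $\Theta$ at $\tau=0$.
\end{proof}

Admissible pairs can be produced from a fixed-point equation similar to the one defining Lewis weights \cite{Le}. In Section \ref{secmain}, we will need to cap the variance in one direction.

\begin{lemma}\label{fixed}
Let $x\in{\rm int}\,K$, $e\in S^{d-1}$, and $\sigma_0\in[0,\infty]$. There are an admissible pair $(x,\Sigma)$ and a number $\theta\in[0,1]$ such that, with $c_i$ as in \eqref{adm}, $H:=\sum_iv_iv_i^T/c_i$, and $G:=H^{-1}$,
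\begin{equation}\label{Sigma}
\Sigma=G-\theta\,\frac{Gee^TG}{e^TGe},\qquad \sigma:=e^T\Sigma e=\min\{\sigma_0,e^TGe\}.
\end{equation}
In particular, $\theta=0$ or $\sigma=\sigma_0$, and $\theta=1$ if $\sigma_0=0$. Moreover,
\begin{equation}\label{count}
\sum_{i=1}^N\frac{a_i^2}{c_i}=k+\theta.
\end{equation}
\end{lemma}

\begin{proof}
For $c\in(0,\infty)^N$, let $G(c)=(\sum_iv_iv_i^T/c_i)^{-1}$. This matrix is non-decreasing in each $c_i$. Also $VG(c)V^T\preceq\Diag(c)$, since multiplying $VG(c)V^T$ on both sides by $\Diag(c)^{-1/2}$ gives an orthogonal projection.

Define $c_i^{(0)}=a_i^2$ and $c_i^{(j+1)}=a_i^2+v_i^TG(c^{(j)})v_i$. This sequence is non-decreasing, so all the pairs $(x,G(c^{(j)}))$ are admissible. By compactness it is bounded, and its limit satisfies $c_i^\ast=a_i^2+v_i^TG(c^\ast)v_i$.

For arbitrary $c$, equations \eqref{Sigma} with $G=G(c)$ determine $\theta(c)\in[0,1]$ and $\Sigma(c)$. They depend continuously on $c$, and $0\preceq\Sigma(c)\preceq G(c)$. Thus $c\mapsto(a_i^2+v_i^T\Sigma(c)v_i)_i$ maps the box $\prod_i[a_i^2,c_i^\ast]$ into itself. Brouwer's theorem gives a fixed point, and the corresponding pair is admissible. Finally, $\sum_ia_i^2/c_i=N-\tr H\Sigma=N-(d-\theta)$.
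\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
Apply Lemma \ref{fixed} with $x=0$ and $\sigma_0=\infty$, and let $X_0$ be the random vector given by Lemma \ref{moment}. Here $\theta=0$ and $\tr\Sigma^{-1}=\sum_i1/c_i=k$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{X0}
\EE|X_0|^2=\tr\Sigma\geq\frac{d^2}k=A^2.
\end{equation}
This proves the bound. Equality in \eqref{X0} forces $\Sigma=nI$, hence $c_i=n+1$ and
\begin{equation}\label{tight}
\sum_{i=1}^Nv_iv_i^T=\frac{n+1}nI=\frac NdI.
\end{equation}

For $\omega^\ast_{d,k}$, the polytope $K$ is a product of $k$ regular simplices of circumradius $n$, so $\max_K|x|=A$. Conversely, suppose that $\max_K|x|=A$. Then \eqref{tight} holds. At a vertex $x$ of $K$, at least $d$ of the numbers $t_i=v_i\cdot x$ equal $1$. Hence
$$
d(n+1)^2\leq\sum_i(t_i+n)^2=\frac{n+1}n|x|^2+Nn^2+2n\sum_it_i\leq d(n+1)^2+2n\sum_it_i.
$$
So the linear function $x\cdot\sum_iv_i$ is non-negative on $K$. Since $0\in{\rm int}\,K$, we get $\sum_iv_i=0$, and equality holds throughout. Thus at every vertex exactly $d$ of the $t_i$ equal $1$ and the other $k$ equal $-n$.

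The last step is a special case of the fact that simple $0/1$-polytopes are products of simplices \cite{KW}. Put $z_i=(1-v_i\cdot x)/(n+1)$, and number the points so that $z_1=\cdots=z_d=0$ at some vertex. For each $i\leq d$, there is an adjacent vertex at which $z_i=1$ and the rest of $z_1,\ldots,z_d$ vanish. Exactly one $z_j$ with $j>d$ vanishes there; we then put $i$ in a set $J_j$. Comparing affine functions at these $d+1$ vertices gives $z_j=1-\sum_{i\in J_j}z_i$, that is, $v_j+\sum_{i\in J_j}v_i=0$.

The $k$ sets $J_j\cup\{j\}$ partition the indices, so their indicator vectors form an orthogonal basis of $L^\perp$. By \eqref{tight}, the Gram matrix $VV^T$ is $\frac{n+1}n$ times the orthogonal projection onto $L$. Its diagonal entries equal $1$, so each set has $n+1$ elements. The dot products of distinct points are then $-1/n$ within a set and $0$ between sets. Thus the configuration is $\omega^\ast_{d,k}$.
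\end{proof}

\section{Proof of Proposition \ref{minimum}}

From now on, let $g(t):=f(2-2t/A)$ for $t\leq A$. Then
\begin{equation}\label{scaled}
P_f(\omega_N)=\min_{|x|=A}\sum_{i=1}^Ng(v_i\cdot x),\qquad U_f(d,k)=d\,g(1)+k\,g(-n).
\end{equation}
For all potentials in Theorems \ref{cross}--\ref{simplices}, the derivatives of $g$ of positive order are positive on $(-\infty,A)$.

\begin{proof}[Proof of Proposition \ref{minimum}]
For $\omega^\ast_{d,k}$, the sum in \eqref{scaled} equals $U_f(d,k)$ at each vertex of $K$. It remains to bound it from below.

If $k=d$, the Taylor expansion at $0$ shows that $g(t)+g(-t)$ is a convex function of $t^2$. The squared coordinates of $x$ have mean $1$, so Jensen's inequality gives the bound.

Now take the assumptions of Theorem \ref{simplices}, which give $g'(0)\geq3g(0)$. Completely monotone functions on $(0,\infty)$ are log-convex, so $g$ and $g'$ are log-convex. Hence
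\begin{equation}\label{steep}
\frac{g'''}{g''}\geq\frac{g''}{g'}\geq\frac{g'}g\geq3\qquad\text{on }[0,A).
\end{equation}
We use \cite[Theorem 2.4]{B1} in the following form. Let $\varphi$ be continuous on $[-1,1]$, with $\varphi(1)=\infty$ allowed, and have a convex derivative on $(-1,1)$. If $u_0,\ldots,u_n\in S^{n-1}$ form a regular simplex, then $\sum_i\varphi(u_i\cdot y)\geq\varphi(-1)+n\varphi(1/n)$ for all $y\in S^{n-1}$.

Let the components of $x$ in the $k$ subspaces have lengths $n\rho_1,\ldots,n\rho_k$, so that $\sum_j\rho_j^2=k$. Taking $\varphi(t)=g(n\rho_jt)$ shows that the $j$-th simplex contributes at least $\psi(\rho_j)$, where $\psi(\rho):=ng(\rho)+g(-n\rho)$. Since $U_f(d,k)=k\psi(1)$, it suffices to prove
\begin{equation}\label{tangent}
\psi(\rho)\geq\psi(1)+\tfrac12\psi'(1)(\rho^2-1),\qquad0\leq\rho<A.
\end{equation}
By \eqref{steep}, the function $\psi'(\rho)/\rho=n\big(g'(\rho)-g'(-n\rho)\big)/\rho$ increases for $\rho\geq1/3$. So $\psi$ is a convex function of $\rho^2$ there, and \eqref{tangent} holds on that range. Also by \eqref{steep},
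$$
\psi'(1)\geq n\big(g'(1)-g'(0)\big)\geq3(1-e^{-3})\,ng(1)>\tfrac94ng(1).
$$
For $\rho<1/3$, the right-hand side of \eqref{tangent} is therefore at most $\psi(1)-\frac49\psi'(1)<g(-n)\leq\psi(\rho)$.
\end{proof}

\section{Proof of Theorems \ref{cross}, \ref{high}, and \ref{simplices}}\label{secmain}

We need three lemmas. The first finds a point of $K$ at which a certain quadratic polynomial is non-negative. The second gives conditions under which the radial projection of such a point has potential at most $U_f(d,k)$. The third supplies the estimates needed to check those conditions for $f\in\mathcal F$.

\begin{lemma}\label{quadratic}
Suppose that $K$ is bounded. Let $\eps>0$ and $\beta\geq0$, put
\begin{equation}\label{zeta}
\bar v:=\frac1N\sum_{i=1}^Nv_i,\qquad\zeta:=\frac{k(\beta+2n\eps)^2}{(n+1)^2\big(1+(n+2)\eps\big)},
\end{equation}
and define
$$
q(x):=\frac{1+\eps}d|x|^2-\frac1N\sum_{i=1}^N(v_i\cdot x)^2-\beta\,\bar v\cdot x-\zeta(\bar v\cdot x)^2-\eps n.
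$$
There is a random vector $X$ with finitely many values, all in $K$, such that $\EE q(X)\geq0$. If $\bar v\neq0$, it can be chosen with $\EE\,\bar v\cdot X<0$. If $\bar v=0$, one can take the vector $X_0$ from \eqref{X0}.
\end{lemma}

\begin{proof}
Write $\bar v=\nu e$ with $\nu\geq0$ and $|e|=1$. Set
$$
\kappa:=\frac n{(n+1)(1+\eps)},\qquad R:=(1-\kappa)(n+1)^2-1=\frac{n\big(1+(n+2)\eps\big)}{1+\eps},\qquad\delta:=\frac{z\sqrt R}{n+1},
$$
where $z\in[0,1]$ will be chosen later. Then
\begin{equation}\label{delta}
\delta^2\leq\frac R{1+R}<1,\qquad\delta^2\leq\frac{Rz^2}4.
\end{equation}
Apply Lemma \ref{fixed} at the point $-\delta e$, with $\sigma_0$ also to be chosen, and let $X$ be given by Lemma \ref{moment}. Put
$$
M:=\EE XX^T=\Sigma+\delta^2ee^T,\qquad m_i:=v_i^TMv_i,\qquad y_i:=\delta\,v_i\cdot e.
$$
Then $a_i=1+y_i$ and $c_i=m_i+1+2y_i$.

From \eqref{Sigma}, we get $e^TH\Sigma e=1-\theta$ and
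$$
\tr\Sigma H\Sigma=\tr\Sigma-\theta(1-\theta)\frac{|Ge|^2}{e^TGe}\leq\tr\Sigma-\theta\sigma.
$$
Since $|v_i|=1$, we also have
$$
\sum_i\frac{m_i^2}{c_i}\leq\sum_i\frac{|Mv_i|^2}{c_i}=\tr MHM=\tr\Sigma H\Sigma+2\delta^2(1-\theta)+\delta^2\sum_i\frac{y_i^2}{c_i}.
$$
Adding $R$ times \eqref{count} gives
\begin{equation}\label{upper}
\sum_i\frac{m_i^2-\delta^2y_i^2+R(1+y_i)^2}{c_i}\leq\tr M+\delta^2+Rk-\theta(\sigma+2\delta^2-R).
\end{equation}

We bound each term on the left from below, omitting the index $i$. Let $\ell=(1+2y)+R(1+y)$. By \eqref{delta},
$$
(1+2y)^2+R(1+y)^2-\delta^2y^2=\frac{\ell^2+Ry^2}{1+R}-\delta^2y^2\geq\frac{\ell^2}{1+R}.
$$
By the definition of $R$ and the inequality of arithmetic and geometric means,
$$
\frac{\ell^2}{(1+R)c}\geq\frac{2\ell}{n+1}-(1-\kappa)c.
$$
Substituting $m=c-(1+2y)$, we obtain
$$
\frac{m^2-\delta^2y^2+R(1+y)^2}c\geq\kappa c-2(1+2y)+\frac{2\ell}{n+1}=\kappa m+\kappa\eps n(1+2y)+\frac R{n+1}.
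$$
The last equality uses $2\ell=R+(2+R)(1+2y)$ and $\kappa-2+\frac{2+R}{n+1}=\kappa\eps n$.

Sum over $i$ and compare with \eqref{upper}. We have $N=k(n+1)$, $\sum_iy_i=N\nu\delta$, and
$$
\kappa N\,\EE q(X)=\tr M-\kappa\sum_im_i+\kappa N\big(\beta\nu\delta-\zeta\nu^2(\sigma+\delta^2)-\eps n\big).
$$
Let $w:=\kappa N(\beta+2n\eps)\nu/\big((n+1)\sqrt R\big)$. By \eqref{zeta}, $w^2=\kappa N\zeta\nu^2$. Therefore
\begin{equation}\label{master}
\kappa N\,\EE q(X)\geq Rwz-w^2(\sigma+\delta^2)-\delta^2+\theta(\sigma+2\delta^2-R).
\end{equation}
It remains to choose $z$ and $\sigma_0$.

If $w=0$, take $z=0$ and $\sigma_0=\infty$. Then $\theta=0$, the right-hand side of \eqref{master} vanishes, and we may take $X=X_0$.

If $0<w\leq1$, take $z=2w/(1+w)$ and $\sigma_0=R-2\delta^2>0$. The last term of \eqref{master} vanishes and $\sigma+\delta^2\leq R-\delta^2$. By \eqref{delta}, the right-hand side is at least
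$$
R\left(wz-w^2-\tfrac14(1-w^2)z^2\right)=0.
$$

If $w>1$, take $z=2/(1+w)$ and $\sigma_0=0$. Then $\sigma=0$ and $\theta=1$, and the right-hand side is at least
$$
R\left(wz-1-\tfrac14(w^2-1)z^2\right)=0.
$$
In the last two cases, $\EE\,\bar v\cdot X=-\nu\delta<0$.
\end{proof}

Now let $f$ be one of the potentials in Theorems \ref{cross}--\ref{simplices}, and write
\begin{equation}\label{taylor}
g(t)=g(-n)+b(t+n)+\phi(t)(t+n)^2,\qquad b:=g'(-n)>0.
\end{equation}
The function $\phi(t)=\int_0^1(1-u)g''(-n+u(t+n))\,du$ is positive and has a positive derivative on $(-\infty,A)$. After multiplying $f$ by a positive constant, we may assume that $\phi(1)=1$. Set
$$
r:=\frac1{\phi'(1)},\qquad\eps:=\frac{n+1}{2r},\qquad\beta:=2n+b,\qquad\varrho:=\frac{\beta+b/r}{\beta+2n\eps}.
$$
With $\zeta$ as in \eqref{zeta}, let $B(\mu):=n(n+1)-b\mu$ and
$$
\mathcal E:=\{(h,\mu)\in\RR^2:\eps nh^2+\beta h\mu+(\zeta+1)\mu^2\leq(1+\eps)n\}.
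$$
Bounding $\phi$ by a constant in \eqref{taylor} gives a quadratic majorant of $g$. Such majorants are used in \cite{BDHSS} for $2$-designs. Here Lemma \ref{quadratic} replaces the design property.

\begin{lemma}\label{criterion}
Let $\gamma\geq0$ and $\chi(h):=1-(h-1)/r-\gamma(h-1)^2$. Assume the following.
\begin{itemize}
\item[(a)] $\phi(t)\leq1/\chi(h)$ whenever $h>0$, $\chi(h)>0$, and $t\leq\min\{h,A\}$.
\item[(b)] For all $(h,\mu)\in\mathcal E$,
$$
\frac{4d\big(\eps-\gamma B(\mu)/n\big)}{(n+1)^2\big(1+(n+2)\eps\big)}>\varrho^2.
$$
\end{itemize}
Then every configuration with $P_f(\omega_N)\geq U_f(d,k)$ is of the form $\omega^\ast_{d,k}$.
\end{lemma}

\begin{proof}
Condition (b) says that $4\zeta(\eps n-\gamma B)>(\beta+b/r)^2$ on $\mathcal E$. At the point $(1,0)\in\mathcal E$, it gives $4\zeta\eps n>\beta^2$, so $\mathcal E$ is convex. It also shows that
$$
F(h,\mu):=\big(\eps n-\gamma B(\mu)\big)(h-1)^2+(\beta+b/r)(h-1)\mu+\zeta\mu^2
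$$
is positive on $\mathcal E\setminus\{(1,0)\}$. The polynomial
$$
W(h,\mu):=n^2+2n\mu+(1+\eps)n-\eps nh^2-\beta h\mu-\zeta\mu^2
$$
satisfies $W\geq(n+\mu)^2\geq0$ on $\mathcal E$. Expanding and using $n(n+1)/r=2\eps n$, we find
\begin{equation}\label{identity}
B(\mu)\chi(h)=W(h,\mu)+F(h,\mu).
\end{equation}
Hence $B\chi>0$ on $\mathcal E$. Since $\mathcal E$ is connected and $\chi(1)=1$, we have $\chi>0$ on $\mathcal E$.

Suppose that $P_f(\omega_N)\geq U_f(d,k)$. Then $K$ is bounded. Otherwise $\omega_N$ lies in a closed hemisphere, and $P_f(\omega_N)\leq Ng(0)<d\,g(1)+k\,g(-n)$ by strict convexity.

Let $x\in K$ satisfy $q(x)\geq0$. Then $x\neq0$, and we put
$$
h:=A/|x|,\qquad t_i:=h\,v_i\cdot x\leq\min\{h,A\},\qquad\mu:=\frac1N\sum_it_i.
$$
Since $A^2=dn$,
$$
(n+\mu)^2\leq\frac1N\sum_i(t_i+n)^2=W(h,\mu)-h^2q(x).
$$
In particular, $(h,\mu)\in\mathcal E$. By \eqref{taylor}, $U_f(d,k)/N=g(-n)+bn+n(n+1)$. Now (a) and \eqref{identity} give
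$$
\frac{P_f(\omega_N)}N\leq\frac1N\sum_ig(t_i)\leq g(-n)+b(n+\mu)+\frac{W-h^2q(x)}{\chi(h)}=\frac{U_f(d,k)}N-\frac{F+h^2q(x)}{\chi(h)}.
$$
It follows that $q(x)=0$ and $(h,\mu)=(1,0)$.

We have shown that $q\leq0$ on $K$, and that each zero of $q$ in $K$ has $|x|=A$ and $\bar v\cdot x=0$. The random vector $X$ of Lemma \ref{quadratic} is therefore almost surely such a zero. Then $\EE\,\bar v\cdot X=0$, which forces $\bar v=0$. Taking $X=X_0$, we get equality in \eqref{X0}, so \eqref{tight} holds. Consequently $q(x)=\eps(|x|^2-A^2)/d$, and $\max_K|x|=A$. The equality case of Theorem \ref{cover} finishes the proof.
\end{proof}

\begin{lemma}\label{pade}
If $f\in\mathcal F$, then condition (a) holds with $\gamma=0$. Moreover, $b\leq r\leq3g''(1)/g'''(1)$.
\end{lemma}

\begin{proof}
For $t<\min\{A,1+r\}$, compare $g$ with the rational function
$$
\widetilde g(t):=g(-n)+b(t+n)+\frac{r(t+n)^2}{1+r-t}.
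$$
The difference $D=g-\widetilde g$ vanishes together with $D'$ at $-n$ and at $1$. By Rolle's theorem, $D''$ has zeros $t_1<t_2$ in $(-n,1)$.

The function $\psi=(g'')^{-1/3}$ is convex, while $\ell=(\widetilde g'')^{-1/3}$ is a positive multiple of $1+r-t$. They agree at $t_1$ and $t_2$. So $D''\geq0$ on $[t_1,t_2]$ and $D''\leq0$ elsewhere. Concavity and the two double zeros give $D\leq0$ outside $(t_1,t_2)$, and convexity then gives $D\leq0$ inside. Thus $\phi(t)\leq r/(1+r-t)$. This extends to $t=A$ if $A<1+r$, and (a) follows.

We have $\widetilde g\geq g\geq0$ and $\widetilde g(t)/|t|\to r-b$ as $t\to-\infty$, so $b\leq r$. Finally, $t_2<1$ implies $\ell(1)\leq\psi(1)$ and $\ell'\leq\psi'(1)<0$. Hence
$$
r=\frac{\ell(1)}{|\ell'|}\leq\frac{\psi(1)}{|\psi'(1)|}=\frac{3g''(1)}{g'''(1)}.\qedhere
$$
\end{proof}

By Proposition \ref{minimum}, each of the three theorems follows once conditions (a) and (b) of Lemma \ref{criterion} are verified. When $n=1$, we have $\eps=1/r$, and (b) reads
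\begin{equation}\label{bone}
d\big(1-r\gamma B(\mu)\big)>(r+3)\varrho^2,\qquad\text{where }\varrho=\frac{2+b+b/r}{2+b+2/r}.
\end{equation}
This expression for $\varrho$ increases with $b$ and tends to $1+1/r$ as $b\to\infty$.

\begin{proof}[Proof of Theorem \ref{cross}]
Take $\gamma=0$. Assumption \eqref{third} means that $g'''(1)/g''(1)\geq9/d$. So Lemma \ref{pade} gives (a) and $b\leq r\leq d/3$. Therefore
$$
(r+3)\varrho^2\leq\frac{r^2(r+3)^3}{(r^2+2r+2)^2}<3r\leq d.
$$
The strict inequality holds because
$$
3(r^2+2r+2)^2-r(r+3)^3=2r^4+3(r-1)^2(r+1)+9>0.
$$
This proves \eqref{bone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
Here $n=1$ and $A=\sqrt d\geq7$. By Theorem \ref{cross}, we may assume that $s<2$ or $f=f_{\log}$. Then $g''(t)$ is a positive multiple of $(A-t)^{-p}$, where $p=2+s/2\in(1,3)$, with $p=2$ in the logarithmic case. Taylor expansion at $-1$ gives
$$
\phi(t)=\phi(-1)\,\Phi\left(\frac{t+1}{A+1}\right),\qquad\Phi(u):=\sum_{j\geq0}\frac{(p)_j}{(3)_j}u^j,\qquad-1\leq t\leq A,
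$$
where $(p)_j=p(p+1)\cdots(p+j-1)$.

Kaluza's theorem \cite{Ka} concerns a power series with constant term $1$ and positive coefficients whose consecutive ratios are non-decreasing. It states that the reciprocal series has the form $1-\sum_{j\geq1}\alpha_ju^j$ with all $\alpha_j\geq0$. It applies to $\Phi$, with $\alpha_1=p/3$. Hence $\xi:=1/\phi$ satisfies $\xi''\leq0$ and $\xi'''\leq0$ on $[-1,A)$, with $\xi(1)=1$ and $\xi'(1)=-1/r$.

Concavity and positivity of $\xi$ give $r\geq A-1\geq6$. At $u=2/(A+1)$, the bounds $1/\Phi\leq1-\alpha_1u$ and $-(1/\Phi)'\geq\alpha_1$ give $r\leq3(A+1)/p-2$. Thus
\begin{equation}\label{rbounds}
6\leq r\leq pr\leq3A+1.
\end{equation}
Moreover, $\xi(A)\geq1-p/2$. This is trivial for $p\geq2$. For $p<2$, it follows from $\xi(A)\geq1/\Phi(1)$ and Gauss's formula $\Phi(1)=2/(2-p)$.

Choose $\gamma$ so that $\chi(A)=\xi(A)$. Then $\gamma\geq0$ by concavity. Since $\xi'''\leq0$, the quotient $\big(\xi(h)-1+(h-1)/r\big)/(h-1)^2$ is non-increasing, and it equals $-\gamma$ at $h=A$. So $\chi\leq\xi$ on $[0,A]$, and $\chi(h)\leq\xi(A)$ for $h\geq A$. As $\phi$ is increasing, (a) holds. By \eqref{rbounds},
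$$
r\gamma=\frac{r(1-\xi(A))-(A-1)}{(A-1)^2}\leq\frac{A+3}{2(A-1)^2}\leq\frac5{36}.
$$

Next we bound $B$ on $\mathcal E$. Completing the square in $h$ gives $(4\zeta-r\beta^2)\mu^2\leq4(1+\eps)\leq14/3$. Since $\eps\leq1/6$, we have $4\zeta\geq\frac23d\beta^2$. Hence
$$
4\zeta-r\beta^2\geq\left(\tfrac23A^2-3A-1\right)\beta^2\geq\tfrac{32}3\beta^2.
$$
Thus $b|\mu|\leq\beta|\mu|\leq\sqrt7/4<2/3$, and $B(\mu)<8/3$. Finally,
$$
d\big(1-r\gamma B(\mu)\big)\geq\tfrac{17}{27}A^2>3A+8\geq r+7\geq(r+3)\left(1+\tfrac1r\right)^2\geq(r+3)\varrho^2,
$$
which is \eqref{bone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simplices}]
Take $\gamma=0$. Lemma \ref{pade} and \eqref{steep} give (a) and $b\leq r\leq1$. Then $\eps\geq(n+1)/2>1$ and $\beta\leq2n+1$, so
$$
\varrho\leq\frac{\beta+1}{\beta+n(n+1)}\leq\frac{2n+2}{n^2+3n+1}.
$$
Since $d\geq2n$, the left-hand side of (b) is at least $8n/\big((n+1)^2(n+3)\big)$. Thus (b) follows from
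$$
2n(n^2+3n+1)^2-(n+3)(n+1)^4=n^5+5n^4+4n^3-10n^2-11n-3>0,
$$
which holds for $n\geq2$.
\end{proof}

\section{Appendix}

To prove Proposition \ref{counter}, we construct $2d$ points that cover the hemisphere opposite to their centroid strictly better than the cross-polytope covers the sphere.

\begin{proof}[Proof of Proposition \ref{counter}]
First let $d=3$. For small $\tau>0$, put $h_1=\sqrt{2-2\tau^2}$, $h_2=h_1-\tau$, $l_j=(1-h_j^{-2})^{-1/2}$, $w=\sqrt{1+\tau^2}$, and $u=(\sqrt2,1)/\sqrt3\in\RR^2$. Take the six unit vectors
$$
\left(\pm\frac1{l_1},0,\frac1{h_1}\right),\qquad\pm\frac1w(-\tau,1,0),\qquad\left(\pm\frac u{l_2},-\frac1{h_2}\right).
$$
Their sum $v$ is a negative multiple of $(0,0,1)$. The first four constraints defining $K$, together with $v\cdot x\leq0$, describe a triangular prism with vertices
$$
(0,\pm w,h_1),\qquad\pm(l_1,\tau l_1-w,0),\qquad\pm(l_1,\tau l_1+w,0).
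$$
Their squared norms are $3-\tau^2$, $3-2\sqrt2\,\tau+O(\tau^2)$, and $3+O(\tau)$, respectively. Their mutual squared distances exceed $2$.

For a convex combination $x=\sum_j\lambda_jp_j$ of these vertices,
$$
|x|^2-3=\sum_j\lambda_j(|p_j|^2-3)-\sum_{i<j}\lambda_i\lambda_j|p_i-p_j|^2\leq\sum_j\lambda_j\big(|p_j|^2-3-(1-\lambda_j)\big).
$$
If $|x|^2\geq3$, then $1-\lambda_j\leq|p_j|^2-3$ for some $j$. So $p_j$ belongs to the third pair, and $x$ is within $O(\tau)$ of $\pm(\sqrt2,1,0)$. One of the last two vectors of the configuration then has dot product $\sqrt{3/2}+O(\tau)>1$ with $x$. Hence, for a fixed small $\tau$, every $x\in K$ with $v\cdot x\leq0$ satisfies $|x|^2<3$.

For $d>3$, add the points $\pm e_4,\ldots,\pm e_d$. This replaces $K$ by its product with a cube. In every dimension $d\geq3$, we obtain a configuration $\omega_{2d}$ for which $|x|=\sqrt d$ and $\sum_iv_i\cdot x\leq0$ imply $\max_iv_i\cdot x>1$. By compactness, there is $\delta>0$ such that every $x$ with $|x|=\sqrt d$ satisfies
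$$
\sum_iv_i\cdot x\geq\delta\qquad\text{or}\qquad\max_iv_i\cdot x\geq1+2\delta.
$$

Take $g(t)=t+e^{\Lambda(t-1-\delta)}$ in \eqref{scaled}, with $\Lambda>9/d$ large. The minimum of the potential of $\omega_{2d}$ is then at least $\delta$. For the cross-polytope it is at most $2de^{-\Lambda\delta}<\delta$, as the point $x=(1,\ldots,1)$ shows.

The strict inequality persists when the term $t$ is replaced by $(e^{\alpha t}-1)/\alpha$ with small $\alpha>0$. Adding the constant $1/\alpha$ makes $f$ a positive combination of two Gaussians. Since $g'''(1)/g''(1)\to\Lambda$ as $\alpha\to0$, condition \eqref{third} holds as well.
\end{proof}

\end{document}
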